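\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Inder}{Inder}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{frontmatter}

\title{Cyclic homology of Jordan superalgebras via isotropic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mart\'inez, Zelmanov and Zhang: the
cyclic homology of a unital Jordan superalgebra is the second cohomology of its
reduced Tits-Kantor-Koecher superalgebra $L$. The graph of a cyclic cocycle,
together with one more element, generates an isotropic subalgebra of
$L\ltimes L^*$, and this subalgebra is the graph of the required $2$-cocycle.

We also reprove their theorems on Kantor doubles and Hamiltonian superalgebras.
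\end{abstract}

\begin{keyword}
Jordan superalgebra \sep central extension \sep Kantor double
\MSC[2020] 17B60 \sep 17B56 \sep 17C70
\end{keyword}

\end{frontmatter}

\section*{Introduction}

Let $J$ be a unital Jordan superalgebra and let $L$ be its reduced
Tits-Kantor-Koecher superalgebra. C.~Mart\'inez, E.~Zelmanov and Z.~Zhang
\cite[Theorem 1]{MZZ} proved that
\[
H^2(L)\cong HC(J),
\]
where $HC(J)$ is the cyclic homology of $J$. For ordinary algebras this goes
back to B.~Allison and Y.~Gao \cite{AG}, S.~Tan \cite{Tan}, and B.~Allison,
G.~Benkart and Y.~Gao \cite{ABG}.

The main step is to turn a cyclic cocycle on $J$ into a $2$-cocycle on $L$. In
\cite{MZZ} the $2$-cocycle is given by a formula. An identity in four variables
shows that the formula is well defined, and the cocycle condition is then
checked case by case. D.~Caveny and O.~Smirnov \cite[\S5.1]{CS} build the
central extension instead, as does S.~Shang \cite[\S2.2]{Sh} for superalgebras,
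following \cite{KM}. They too need a computation of degree four, followed by a
check of the Jacobi identity.

\medskip

Our proof needs no formula for the $2$-cocycle and neither of these
verifications. We obtain the graph of the $2$-cocycle as a \emph{generated}
subalgebra of $L\ltimes L^*$, so the cocycle condition holds by construction.
It is well defined and skew because the radical of an invariant form is an
ideal. A single double bracket (Lemma~\ref{bracket}) links the Jordan and Lie
conditions in both directions. We use no triple products, no representation
theory of $\mathfrak{sl}(2)$ and no universal central extensions.

The tools are classical. The correspondence between $2$-cocycles and isotropic
subalgebras is familiar from the theory of Lie bialgebras (see, for example,
\cite[Appendix A]{KS}). Lemma~\ref{prolong} is an instance of prolongation of
graded Lie algebras \cite{Tanaka}, and the product $[[a,f],b]$ is due to
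J.~Tits \cite{Tits}. The normalization in Lemma~\ref{normal} is essentially that
of \cite{MZZ}. Our contribution is to combine them as in Lemma~\ref{main}.

\medskip

Sections 1 and 2 contain the whole proof. Sections 3 through 5 reprove the other
three theorems of \cite{MZZ}, with the same numbers: the decomposition of $HC$
for a Kantor double, its Poisson case, and the Hamiltonian case (see the Remark
in Section 5). We do not revisit the computations in Sections 6 and 7 of
\cite{MZZ}.

The ground field $F$ has characteristic different from $2$ and $3$. In Section 5
it has characteristic zero. There are no restrictions on dimensions.

\section{Preliminaries on Lie superalgebras}

Subalgebras are $\mathbb Z/2\mathbb Z$-graded, and elements in formulas with
signs are homogeneous. A bilinear form $\omega$ is \emph{skew} if
$\omega(x,y)=-(-1)^{|x||y|}\omega(y,x)$. It has \emph{parity} $\varepsilon$ if
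$\omega(x,y)=0$ whenever $|x|+|y|\ne\varepsilon$.

A \emph{$2$-cocycle} on a Lie superalgebra $L$ is a skew form such that
\begin{equation}\label{lie}
\omega([x,y],z)=\omega(x,[y,z])-(-1)^{|x||y|}\omega(y,[x,z]).
\end{equation}
The space $H^2(L)$ consists of the $2$-cocycles modulo the \emph{coboundaries}
$d\lambda(x,y)=\lambda([x,y])$, where $\lambda\in L^*$.

Fix $\varepsilon\in\mathbb Z/2\mathbb Z$. Give a functional supported on
$L_{\bar\imath}$ the parity $\bar\imath+\varepsilon$. Let $T=L\ltimes L^*$ be
the semidirect sum of $L$ and its coadjoint module:
\[
[\xi,y](z)=\xi([y,z]),\qquad [L^*,L^*]=0\qquad(\xi\in L^*,\ y,z\in L).
\]
It carries the supersymmetric bilinear form
\[
\langle\xi,x\rangle=\xi(x),\qquad
\langle L,L\rangle=\langle L^*,L^*\rangle=0.
\]
This form is invariant. Indeed, $\langle[u,v],w\rangle$ and
$\langle u,[v,w]\rangle$ both equal the super skew-symmetric extension of
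$(\xi,y,z)\mapsto\xi([y,z])$. A subalgebra $S$ is \emph{isotropic} if
$\langle S,S\rangle=0$.

\begin{lemma}\label{graph}
The map $\omega\mapsto\Gamma_\omega=\{x+\omega(x,\cdot)\mid x\in L\}$ is a
bijection from the $2$-cocycles of parity $\varepsilon$ onto the isotropic
subalgebras of $T$ that project onto $L$.
\end{lemma}

\begin{proof}
Let $S$ be such a subalgebra. If $\xi\in S\cap L^*$, then
$\xi(L)=\langle\xi,S\rangle=0$. Hence $S=\Gamma_\omega$ for a unique bilinear
form $\omega$ of parity $\varepsilon$.

For any form $\omega$ of this parity, $\Gamma_\omega$ is isotropic exactly when
$\omega$ is skew. The $L^*$-component of
$[x+\omega(x,\cdot),\,y+\omega(y,\cdot)]$, evaluated at $z$, is the right side
of \eqref{lie}. So $\Gamma_\omega$ is a subalgebra exactly when \eqref{lie}
holds.
\end{proof}

\begin{lemma}\label{prolong}
Let $T_{-1}\oplus T_0\oplus T_1$ be a $\mathbb Z$-graded Lie superalgebra. Let
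$f\in T_{-1}$ be even, and let $U\subseteq T_1$ be a
$\mathbb Z/2\mathbb Z$-graded subspace with $[[U,f],U]\subseteq U$. Then the
subalgebra generated by $U$ and $f$ meets $T_1$ in $U$.
\end{lemma}

\begin{proof}
Put
\[
N_0=\{x\in T_0\mid [x,U]\subseteq U\},\qquad
N_{-1}=\{y\in T_{-1}\mid [y,U]\subseteq N_0\}.
\]
The inclusion $[[x,y],U]\subseteq[x,[y,U]]+[y,[x,U]]$ gives first
$[N_0,N_0]\subseteq N_0$ and then $[N_0,N_{-1}]\subseteq N_{-1}$. Thus
$N_{-1}\oplus N_0\oplus U$ is a subalgebra. It contains $f$ by hypothesis.
\end{proof}

\section{Jordan superalgebras}

\subsection{The Tits-Kantor-Koecher superalgebra}

Let $J$ be a Jordan superalgebra with identity element $1$. Write $l_a$ for left
multiplication by $a$. The supercommutators $D(a,b)=[l_a,l_b]$ are derivations
of $J$, and their span is denoted by $\Inder(J)$. The \emph{reduced
Tits-Kantor-Koecher superalgebra} of $J$ (see \cite{BC,MZZ}) is the
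$\mathbb Z$-graded Lie superalgebra
\[
L=L_{-1}\oplus L_0\oplus L_1
 =J^-\oplus\bigl(l_J\oplus\Inder(J)\bigr)\oplus J^+.
\]
Here $J^\pm$ are copies of $J$, the bracket on $L_0$ is the supercommutator,
and\footnote{In \cite{MZZ} operators act on the right, degrees are doubled, and
$J^-$ is rescaled by $2$. This changes neither $L$, up to isomorphism, nor the
space $B(J)$ below.}
\[
[a^+,b^-]=l_{ab}+D(a,b),\qquad [l_a,b^\pm]=\pm(ab)^\pm,\qquad
[D,b^\pm]=(Db)^\pm
\]
for $D\in\Inder(J)$.

Put $h=l_1$ and $f=1^-$. Then $\ad h$ acts on $L_i$ as multiplication by $i$.
Since $[a^+,f]=l_a$ and $[f,l_a]=a^-$, the superalgebra $L$ is generated by
$J^+$ and $f$.

Call a $2$-cocycle $\omega$ on $L$ \emph{normalized} if $\omega(L,f)=0$ and
$\omega(L_i,L_j)=0$ for $i+j\neq0$.

\begin{lemma}\label{normal}
Every $2$-cocycle on $L$ is cohomologous to a normalized one. A coboundary
$d\lambda$ is normalized if and only if $\lambda$ vanishes on
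$J^-\oplus l_J\oplus J^+$.
\end{lemma}

\begin{proof}
Given $\omega$, choose $\lambda$ with $\lambda(a^\pm)=\pm\omega(h,a^\pm)$ and
$\lambda(l_a)=\omega(a^+,f)$. After subtracting $d\lambda$, we have
$\omega(h,J^\pm)=\omega(J^+,f)=0$. For $x\in L_i$ and $y\in L_j$ with
$i+j\ne0$, identity \eqref{lie} gives
\[
(i+j)\,\omega(x,y)=\omega(h,[x,y])=0.
\]
So $\omega$ is normalized. The second assertion holds because $[L,f]$ and the
spaces $[L_i,L_j]$, $i+j\neq0$, span $J^-\oplus l_J\oplus J^+$.
\end{proof}

\subsection{Cyclic cocycles and their graphs}

\begin{definition}
A \emph{cyclic cocycle} on $J$ is a skew form $\varphi$ such that
\begin{equation}\label{cyc}
\varphi(ab,c)=\varphi(a,bc)+(-1)^{|a||b|}\varphi(b,ac).
\end{equation}
Let $C(J)$ be the space of these forms. Let $B(J)$ be the subspace of
\emph{cyclic coboundaries} $(a,b)\mapsto\mu(D(a,b))$, where $\mu\in\Inder(J)^*$.
As in \cite{MZZ}, the \emph{cyclic homology} of $J$ is $HC(J)=C(J)/B(J)$.
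\end{definition}

The inclusion $B(J)\subseteq C(J)$ is the linearized Jordan identity. Taking
$a=b=1$ in \eqref{cyc} shows that $\varphi(1,J)=\varphi(J,1)=0$ for every
$\varphi\in C(J)$.

Grade $T=L\ltimes L^*$ by $T_i=L_i\oplus(L_{-i})^*$, where functionals on
$L_{-i}$ are extended by zero on the other components. Then
$\langle T_i,T_j\rangle=0$ for $i+j\neq0$. For any bilinear form $\varphi$ of
parity $\varepsilon$ on $J$, define $\varphi_a\in(L_{-1})^*$ by
$\varphi_a(c^-)=\varphi(a,c)$, and put
\[
\tilde a=a^++\varphi_a,\qquad U_\varphi=\{\tilde a\mid a\in J\}\subseteq T_1.
\]

\begin{lemma}\label{bracket}
The form $\varphi$ satisfies \eqref{cyc} if and only if
$[[U_\varphi,f],U_\varphi]\subseteq U_\varphi$. In that case
$[[\tilde a,f],\tilde b]=\widetilde{ab}$.
\end{lemma}

\begin{proof}
We have $[[\tilde a,f],\tilde b]=[\,l_a+[\varphi_a,f],\ b^++\varphi_b\,]
=(ab)^++\xi$, where $\xi\in(L_{-1})^*$ is given by
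\begin{align*}
\xi(c^-)&=\varphi_a([f,[b^+,c^-]])-(-1)^{|a||b|}\varphi_b([l_a,c^-])\\
        &=\varphi(a,bc)+(-1)^{|a||b|}\varphi(b,ac).
\end{align*}
This element lies in $U_\varphi$ exactly when $\xi=\varphi_{ab}$.
\end{proof}

\begin{lemma}\label{main}
The formula $\varphi(a,b)=\omega(a^+,b^-)$ defines a linear bijection from the
normalized $2$-cocycles on $L$ onto $C(J)$.
\end{lemma}

\begin{proof}
Both spaces are sums of their even and odd parts, so we fix a parity
$\varepsilon$.

Let $\omega$ be normalized. The subalgebra $\Gamma_\omega$ contains $f$ and
meets $T_1$ in $U_\varphi$. Hence \eqref{cyc} holds by Lemma~\ref{bracket}.
Since $\varphi(J,1)=\omega(J^+,f)=0$, taking $c=1$ in \eqref{cyc} shows that
$\varphi$ is skew. Thus $\varphi\in C(J)$. Moreover, $\varphi$ determines
$\omega$, because $\Gamma_\omega\cong L$ is generated by $U_\varphi$ and $f$.

Conversely, let $\varphi\in C(J)$, and let $S\subseteq T$ be the subalgebra
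generated by $U_\varphi$ and $f$. It is $\mathbb Z$-graded and projects onto
$L$. By Lemmas \ref{prolong} and \ref{bracket}, $S\cap T_1=U_\varphi$. Therefore
\[
\langle S,f\rangle=\langle U_\varphi,f\rangle=\varphi(J,1)=0.
\]
The radical $S\cap S^\perp$ is an ideal of $S$, since the form is invariant. It
contains $f$, and hence every $\tilde b=[[\tilde1,f],\tilde b]$. So it is all of
$S$, that is, $S$ is isotropic. By Lemma~\ref{graph}, $S=\Gamma_\omega$ for a
$2$-cocycle $\omega$. This cocycle is normalized because $S$ is
$\mathbb Z$-graded and contains $f$. Finally,
$\omega(a^+,b^-)=\varphi(a,b)$ because $U_\varphi\subseteq S$.
\end{proof}

\begin{theorem}\label{th1}
For every unital Jordan superalgebra $J$, we have $H^2(L)\cong HC(J)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{normal}, $H^2(L)$ is the space of normalized cocycles modulo those
$d\lambda$ for which $\lambda$ vanishes on $J^-\oplus l_J\oplus J^+$. Such a
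$\lambda$ is arbitrary on $\Inder(J)$, and
$d\lambda(a^+,b^-)=\lambda(D(a,b))$. So the bijection of Lemma~\ref{main} maps
these coboundaries onto $B(J)$.
\end{proof}

\section{Jordan and Poisson brackets}

Let $A$ be a unital associative commutative superalgebra with an even, super
skew-symmetric bracket $[\ ,\ ]$. Put $a'=[a,1]$. The \emph{Kantor double}
$K(A)=A\oplus Av$, with $v$ odd, extends the product of $A$ by
\[
a(bv)=(ab)v,\qquad (bv)a=(-1)^{|a|}(ba)v,\qquad (av)(bv)=(-1)^{|b|}[a,b].
\]
The bracket is a \emph{Jordan bracket} if $K(A)$ is a Jordan superalgebra. The
next two notions come from \cite{MZZ}.

\begin{definition}
The \emph{Poisson center} of $A$ is
\[
Z_p(A)=\{u\in A\mid u'=0,\ [c,u]+(cu)'=0\text{ for all }c\in A\}.
\]
The space $C_{br}(A)$ of \emph{bracket cyclic cocycles} consists of the cyclic
cocycles $\alpha$ on $A$ such that
\begin{align}
\alpha(a',b)&=-\alpha(a,b'),\label{br1}\\
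\alpha([a,b],c)&=\alpha(a',bc)-(-1)^{|a||b|}\alpha(b',ac).\label{br2}
\end{align}
\end{definition}

A \emph{Poisson bracket} is a Lie superbracket for which each $[a,\cdot\,]$ is a
superderivation of $A$. It is a Jordan bracket by a theorem of I.~Kantor
\cite{Kantor}. In this case $a'=0$ for all $a$, and $Z_p(A)$ is the center of
the Lie superalgebra $A$.

We write $H_n$ for the Poisson algebra $F[p_1,\dots,p_n,q_1,\dots,q_n]$ with
$[p_i,q_j]=\delta_{ij}$ and $[p_i,p_j]=[q_i,q_j]=0$. We write $G(m)$ for the
Grassmann algebra on $\xi_1,\dots,\xi_m$ with $[\xi_i,\xi_j]=\delta_{ij}$. In a
tensor product of Poisson superalgebras, the two factors have zero bracket with
each other.

\section{Cyclic cocycles on Kantor doubles}

Let $J=K(A)$ for a Jordan bracket. Call a form on $J$ \emph{pure} if it vanishes
on $A\times Av$ and $Av\times A$. Call it \emph{mixed} if it vanishes on
$A\times A$ and $Av\times Av$.

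The decomposition $J=A\oplus Av$ is an algebra grading, so the pure and mixed
parts of a cyclic cocycle are cyclic cocycles. The same holds for coboundaries.
Indeed, $D(A,A)=0$, the operators in $D(Av,Av)$ preserve $A$ and $Av$, and those
in $D(A,Av)$ interchange them.

For $\alpha\in C(A)$ and $\lambda\in A^*$, let $\varphi_{\alpha,\lambda}$ be the
pure form that equals $\alpha$ on $A\times A$ and satisfies
\begin{equation}\label{pure}
\varphi_{\alpha,\lambda}(av,bv)=(-1)^{|b|}\bigl(\lambda(ab)-\alpha(a,b')\bigr).
\end{equation}
It determines $\lambda$, since $\lambda(u)=\varphi_{\alpha,\lambda}(uv,v)$.

The next lemma follows \cite[\S4.2]{MZZ}. We then apply it to coboundaries,
which saves us from computing $D(av,bv)$ for general $a$ and $b$.

\begin{lemma}\label{purecocycles}
The pure cyclic cocycles are exactly the forms $\varphi_{\alpha,\lambda}$ with
$\alpha\in C_{br}(A)$ and $\lambda\in A^*$.
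\end{lemma}

\begin{proof}
Let $\varphi$ be a pure cyclic cocycle. Let $\alpha$ be its restriction to $A$,
and put $\lambda(u)=\varphi(uv,v)$. Identity \eqref{cyc} for the triple $a,v,bv$
reads
\[
\varphi(av,bv)=-(-1)^{|b|}\alpha(a,b')+(-1)^{|a|}\varphi(v,(ab)v).
\]
As $\varphi(v,uv)=(-1)^{|u|}\lambda(u)$, we get
$\varphi=\varphi_{\alpha,\lambda}$.

Now take any $\alpha\in C(A)$ and $\lambda\in A^*$. By \eqref{pure}, the form
$\varphi_{\alpha,\lambda}$ is skew exactly when \eqref{br1} holds. Assume this.
For a skew form, the validity of \eqref{cyc} does not depend on the order of the
triple. It holds for triples in $A$. It also holds when one or three entries lie
in $Av$, because all terms vanish. For the remaining triple $av,bv,c$, after
division by $(-1)^{|b|}$, it reads
\[
\alpha([a,b],c)=\lambda(abc)+\alpha(a',bc)
 -(-1)^{|a||b|}\bigl(\lambda(bac)+\alpha(b',ac)\bigr).
\]
The terms with $\lambda$ cancel, leaving \eqref{br2}.
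\end{proof}

\begin{lemma}\label{purecoboundaries}
The pure cyclic coboundaries are exactly the forms $\varphi_{0,\lambda}$ with
$\lambda(Z_p(A))=0$.
\end{lemma}

\begin{proof}
A pure coboundary is given by an arbitrary functional $\mu$ on $D(Av,Av)$. By
Lemma~\ref{purecocycles} and $D(A,A)=0$, it equals $\varphi_{0,\lambda}$ with
$\lambda(u)=\mu(D(uv,v))$. So the functionals $\lambda$ that occur are those
vanishing on the kernel of $u\mapsto D(uv,v)$. The multiplication table gives,
for $c\in A$,
\[
D(uv,v)\,v=u'v,\qquad
D(uv,v)\,c=-(-1)^{|u||c|}\bigl([c,u]+(cu)'\bigr).
\]
Since $D(uv,v)$ is a derivation and $J$ is generated by $A$ and $v$, this kernel
is $Z_p(A)$.
\end{proof}

Let $HC_Z(J)$ be the space of classes of the forms $\varphi_{0,\lambda}$, and
let $HC_M(J)$ be the space of classes of mixed cyclic cocycles. By
Lemma~\ref{purecoboundaries}, $HC_Z(J)\cong Z_p(A)^*$, and
$\alpha\mapsto\varphi_{\alpha,0}$ embeds $C_{br}(A)$ in $HC(J)$. The two lemmas
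and the splitting into pure and mixed parts now give the following result.

\begin{theorem}\label{th2}
For the Kantor double $J$ of any Jordan bracket,
\[
HC(J)=HC_Z(J)\oplus C_{br}(A)\oplus HC_M(J).
\]
\end{theorem}

\section{Poisson and Hamiltonian superalgebras}

Now let $F$ have characteristic zero. Let $R$ be any unital Poisson
superalgebra, and put $A=H_1\otimes R$, where $H_1=F[p,q]$.

\begin{theorem}\label{th3}
$HC(K(A))\cong Z_p(R)^*$.
\end{theorem}

\begin{theorem}\label{th4}
For $n\ge1$ and $m\ge0$, the Hamiltonian Lie superalgebra
$(H_n\otimes G(m))/F1$ has one-dimensional second cohomology.
\end{theorem}

Both theorems rest on one lemma. For related results on smooth functions on
symplectic manifolds, see \cite{JV}.

\begin{lemma}\label{closed}
The Lie superalgebra $A$ has center $Z_p(R)$, and it satisfies $[A,A]=A$ and
$H^2(A)=0$.
\end{lemma}

\begin{proof}
Put $P=\ad p=\partial/\partial q$ and $Q=\ad q=-\partial/\partial p$. The center
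lies in $\ker P\cap\ker Q=R$, so it is $Z_p(R)$. The operator $P$ is surjective,
so $[A,A]=A$.

Let $\psi$ be a $2$-cocycle. Identity \eqref{lie} with $x=1$ gives
$\psi(1,A)=0$. For the triple $p,q,a$ it then gives $\psi(p,Qa)=\psi(q,Pa)$.
Since $Q$ maps $\ker P=F[p]\otimes R$ onto itself, we get $\psi(p,\ker P)=0$.
Thus $\lambda(Pa)=\psi(p,a)$ defines a functional on $A$.

After subtracting $d\lambda$, we have $\psi(p,A)=0$. Hence
$\psi(Pa,c)=-\psi(a,Pc)$ by \eqref{lie}. Given $a\in A$, choose $k$ with
$P^ka=0$. Then
\[
\psi(a,A)=\psi(a,P^kA)=\psi(P^ka,A)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $Z_p(A)=Z_p(R)$. Since $A'=0$ and $[A,A]=A$, identity \eqref{br2} gives
$C_{br}(A)=0$. By Theorem~\ref{th2}, it remains to show that every mixed cyclic
cocycle $\varphi$ is a coboundary.

Put $\psi(a,b)=\varphi(a,bv)$. Identity \eqref{cyc} for $av,bv,cv$ reads
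\begin{multline}\label{mixed}
(-1)^{|b|}\varphi([a,b],cv)=(-1)^{|c|}\varphi(av,[b,c])\\
 +(-1)^{(|a|+1)(|b|+1)+|c|}\varphi(bv,[a,c]).
\end{multline}
Taking $c=1$ gives $\varphi(A,v)=0$. Now \eqref{cyc} for $a,b,v$ says that
$\psi$ is skew. Hence $\varphi(av,b)=(-1)^{|b|}\psi(a,b)$, and \eqref{mixed}
becomes \eqref{lie} for $\psi$. By Lemma~\ref{closed}, $\psi=d\lambda$ for some
$\lambda\in A^*$.

Extend $\lambda$ by zero on $Av$. Since $D(a,bv)v=[a,b]$ and
$D(Av,Av)v\subseteq Av$, the cocycle $\varphi$ is the cyclic coboundary of the
functional $\mu(D)=\lambda(Dv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $Z$ be the center of $A$. By Lemma~\ref{closed}, a $2$-cocycle on $A/Z$
pulls back to $d\lambda$ for a unique $\lambda\in A^*$. Every $d\lambda$
descends to $A/Z$, and it is a coboundary there exactly when $\lambda(Z)=0$.
Hence $H^2(A/Z)\cong Z^*$.

Take $R=H_{n-1}\otimes G(m)$. All partial derivatives of a central element
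vanish, so $Z=F1$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{MZZ}, Theorem 4 is printed for $H_n\otimes G(m)$
itself, with $m\geq3$, while the discussion leading to it concerns the quotient
by the center. Lemma~\ref{closed} shows that the quotient is necessary.
\end{remark}

\end{document}
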